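\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\DP}{\textsc{DPP}}
\newcommand{\SDP}{\textsc{One-Face SDPP}}
\newcommand{\len}{\mathbf{len}}
\newcommand{\df}{\mathbf{def}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Complexity of Shortest Disjoint Paths\\ with All Terminals on One Face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
If all terminals lie on one face of a plane graph, then vertex-disjoint paths joining any number of prescribed pairs can be found in polynomial time, whenever they exist. Colin de Verdi\`ere and Schrijver asked whether their total length can be minimized in polynomial time too. Positive answers were known for a fixed number of pairs and for some special orders of the terminals. We prove that the problem is {\sf NP}-hard, even for unweighted graphs of maximum degree three. In particular, unless ${\sf P}={\sf NP}$, Schrijver's algorithm for disjoint paths of prescribed homotopy has no minimum-length version. We also determine which orders of the terminals are tractable when the demands between them are arbitrary. The deciding parameter is the number $\ell$ of pairs whose two terminals are consecutive on the face: the unweighted problem with $k$ pairs can be solved in $k^{O(\ell)}\cdot n^{O(1)}$ steps, and it is {\sf NP}-hard as soon as $\ell$ is unbounded.
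\end{abstract}

\section{Introduction}

In the {\sc Disjoint Paths Problem} (\DP) we receive a graph $G$ with $k$ pairs of terminals, and we have to join the two terminals of each pair by a path so that no two paths share a vertex. The problem is {\sf NP}-complete already on planar graphs~\cite{Lynch}, and two restrictions are known to make it tractable there.

The first is to bound the number of {\em terminals}. Then the irrelevant vertex technique of Robertson and Seymour~\cite{RS13} applies. Adler, Kolliopoulos, Krause, Lokshtanov, Saurabh, and Thilikos~\cite{AKKLST} gave explicit single-exponential bounds for this technique on planar graphs; see~\cite{LMPSZ,COW,CGKTW} for later developments. The second is to bound the number of {\em faces} that carry terminals, leaving $k$ arbitrary. Robertson and Seymour~\cite{RS6} solved the cases of one and two faces. Schrijver~\cite{Schrijver} solved the case of any fixed number of faces, by showing that disjoint paths of prescribed homotopy can be found in polynomial time. The fastest known algorithms for planar \DP\ combine both approaches~\cite{LMPSZ,COW}.

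Neither approach controls the length of the paths, although length is the natural objective in the routing applications of \DP. In the {\sc Shortest Disjoint Paths Problem} ({\sc SDPP}) we ask for a solution of minimum total length. Colin de Verdi\`ere and Schrijver~\cite{CS} solved {\sc SDPP} in polynomial time, for any $k$, when all sources are on one face and all sinks on another. They asked whether the same is possible when all terminals are on a single face. We call this problem \SDP. It is the simplest setting for a weighted theory of homotopic routing, because all its solutions have the same homotopy type.

Several special cases have been solved. If the pairs are nested, the problem is a minimum-cost flow problem. Kobayashi and Sommer~\cite{KS} handled three pairs. Borradaile, Nayyeri, and Zafarani~\cite{BNZ} handled any number of pairs that appear in the order $s_1,t_1,s_2,t_2,\ldots,s_k,t_k$. Datta, Iyer, Kulkarni, and Mukherjee~\cite{DIKM} handled every order in $2^{O(k)}\cdot n^{O(1)}$ steps, for polynomially bounded lengths, which answers the question for fixed $k$. To our knowledge, the question remained open when $k$ is part of the input. We settle it.

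\begin{theorem}\label{hard}
\SDP\ is {\sf NP}-complete. This holds even if all edges have length one, all vertices have degree at most three, and the pairs form a row of rainbows.
\end{theorem}

A {\em rainbow} is a set of nested pairs, and a {\em row} of rainbows consists of several such sets placed side by side. The problem is polynomial for one rainbow, and also for a row of rainbows with one pair each~\cite{BNZ}. Thus the hardness comes from combining two tractable cases.

We prove Theorem~\ref{hard} in Section~\ref{sec:hard}. We place obstacles in the disc, and use as an integer variable the number of paths of a rainbow that pass around an obstacle. A narrow passage between two obstacles bounds the sum of their variables. The lengths are chosen so that a path becomes slightly {\sl shorter} whenever it passes around one more obstacle. In this way the rainbows compete for space, and their competition encodes a maximum independent set of a planar graph. As a consequence, it is also {\sf NP}-hard to find a single shortest path of prescribed homotopy (Corollary~\ref{homotopy}).

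Call a pair an {\em ear} if its two terminals are consecutive on the face. Each rainbow of a row has an ear, so our hard instances have many ears. This cannot be avoided, as the next theorem shows. Its proof is in Section~\ref{sec:algo}.

\begin{theorem}\label{algo}
There is a deterministic algorithm that, given an instance of \SDP\ with $n$ vertices, $k$ pairs, $\ell$ ears, and positive integer edge lengths of sum $W$, finds a shortest solution or reports that there is no solution. It also counts the shortest solutions, and it runs in $k^{O(\ell)}\cdot (nW)^{O(1)}$ steps.
\end{theorem}

For polynomially bounded lengths, this gives polynomial time both for nested pairs and for fixed $k$. More generally, it does so for a fixed number of bundles of parallel pairs, whatever their sizes. The two theorems together yield a dichotomy. The {\em pattern} of an instance is its pairing of the cyclically ordered terminals. To {\em double} a pair is to replace it by two parallel pairs, that is, to raise its demand by one.

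\begin{theorem}\label{dich}
Let ${\cal K}$ be a class of non-crossing patterns that is closed under deleting and doubling pairs. Consider \SDP\ with unit lengths and with patterns from ${\cal K}$. If the patterns in ${\cal K}$ have a bounded number of ears, then this problem is solvable in polynomial time. Otherwise it is {\sf NP}-hard.
\end{theorem}

The algorithm follows the determinantal approach of~\cite{DIKM}. Its ingredients are a determinant identity in the style of Fomin~\cite{Fomin}, a Pfaffian of the kind that Kenyon and Wilson~\cite{KW} used for patterns with three bundles, and the classical linear independence of non-crossing products of differences~\cite{RTW}. In the hardness proof, we write the independent set problem in terms of the slacks of the edges, as Conforti, Fiorini, Huynh, Joret, and Weltge~\cite{CFHJW} do.

Our results have the following limits. The algorithm is pseudo-polynomial in the lengths. Theorem~\ref{dich} does not cover classes that are not closed under doubling, such as the one in~\cite{BNZ}. Finally, we make no progress on whether \DP\ on general graphs can be solved in $2^{k^{O(1)}}\cdot n^{O(1)}$ steps.

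\section{Basic definitions}

Graphs are finite, undirected, and simple, and paths do not repeat vertices. We write $\alpha(H)$ for the largest size of an independent set of a graph $H$.

\paragraph{Patterns.}
A {\em pattern} is a partition of a cyclically ordered finite set into pairs. It is {\em non-crossing} if there are no pairs $\{a,c\}$ and $\{b,d\}$ with $a,b,c,d$ in this cyclic order. An {\em ear} is a pair of cyclically consecutive elements. Every non-empty non-crossing pattern has an ear. {\em Doubling} the pair $\{a,b\}$ inserts a new element just after $a$ and a new element just before $b$, and pairs the two new elements. A pattern is a {\em row of rainbows} if its ground set can be split into intervals so that, in each interval and for each $i$, the $i$-th element from the left is paired with the $i$-th element from the right.

\paragraph{The problem.}
By attaching a pendant edge to each terminal, we may state the problem as follows.

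\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\SDP\\
{\sl Input}: A graph $G$ drawn without crossings in a closed disc, with positive integer edge lengths; $k$ pairs formed by $2k$ distinct vertices of degree one, called terminals, which are the only points of $G$ on the boundary of the disc; and an integer $B$.\\
{\sl Question}: Are there $k$ vertex-disjoint paths of total length at most $B$, one joining each pair?
\end{minipage}}
\medskip

A {\em linkage} is a set $L$ of $k$ vertex-disjoint paths whose ends are the $2k$ terminals. Its length is denoted by $\len(L)$. The ends of its paths define a pattern, which is non-crossing by planarity. A {\em solution} is a linkage with the pattern given in the input.

\paragraph{Independent sets and visibility drawings.}
We use the following two known results.

\begin{proposition}[\cite{Mohar}]\label{mis}
It is {\sf NP}-complete to decide, given a cubic planar graph $H_0$ and an integer $a$, whether $\alpha(H_0)\geq a$.
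\end{proposition}

\begin{proposition}[\cite{RT,TT}]\label{vis}
Given a planar graph, one can construct in polynomial time a drawing in which the vertices are pairwise disjoint vertical segments, and each edge is a horizontal segment that joins the segments of its ends and meets the segment of no other vertex.
\end{proposition}

By lengthening the vertical segments slightly and then perturbing the drawing, we may assume that no two vertices have the same abscissa and no two edges have the same ordinate.

\section{Hardness on one face}\label{sec:hard}

This section proves Theorem~\ref{hard}. Subsection~\ref{sub:ip} turns the independent set problem into an integer program that tolerates subdivisions, and Subsection~\ref{sub:hang} finds a suitable drawing of this program. Subsection~\ref{sub:cons} builds the instance, and Subsection~\ref{sub:opt} determines its optimum.

\subsection{Labellings and their defect}\label{sub:ip}

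Our construction will not force its variables to be $0$ or $1$. We therefore need a hard problem whose optimum does not change when arbitrary integers are allowed.

\paragraph{Labellings.}
Let $H$ be a graph with positive edge weights $\omega$. A {\em labelling} of $H$ is a function $x:V(H)\to\mathbb{Z}$ such that $x_u+x_v\leq 1$ for every edge $uv$. Its {\em defect} is
\[
\df(x)=\sum_{uv\in E(H)}\omega(uv)\,(1-x_u-x_v).
\]

\paragraph{Even subdivisions.}
An {\em even subdivision} of a graph $H_0$ is obtained by inserting an even number of new vertices, possibly none, into each edge. Each edge of $H_0$ becomes a path with an odd number of edges. We give these edges the weights $1,2,1,2,\ldots,1$, in this order.

\begin{lemma}\label{ip}
Let $H$ be an even subdivision of a cubic graph $H_0$. The minimum defect of a labelling of $H$ is $|E(H_0)|-3\alpha(H_0)$, and it is attained by a labelling with values in $\{0,1\}$.
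\end{lemma}

\begin{proof}
Let $x$ be a labelling. Consider an edge $uv$ of $H_0$ and the path $u=z_0,z_1,\ldots,z_{2p+1}=v$ that replaces it. The numbers $\sigma_j=1-x_{z_{j-1}}-x_{z_j}$ are non-negative integers, and
\[
\sigma_1-\sigma_2+\sigma_3-\cdots+\sigma_{2p+1}=1-x_u-x_v .
\]
Let $S=\{v\in V(H_0)\mid x_v\geq 1\}$. If $u,v\notin S$, the right side is positive. Then some $\sigma_j$ is positive, and the path contributes at least $1$ to the defect. If $u,v\in S$, the right side is negative. Then $\sigma_j$ is positive for some even $j$, and the path contributes at least $2$.

Let $e(S)$ be the number of edges of $H_0$ with both ends in $S$. As $H_0$ is cubic, exactly $|E(H_0)|-3|S|+e(S)$ of its edges have no end in $S$. Hence
\[
\df(x)\geq |E(H_0)|-3\big(|S|-e(S)\big)\geq |E(H_0)|-3\alpha(H_0).
\]
The last inequality holds because removing from $S$ one end of each edge inside $S$ leaves an independent set.

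Conversely, define $x$ on $V(H_0)$ as the indicator function of a maximum independent set. On each path as above, and for $1\leq j\leq 2p$, set $x_{z_j}=x_u$ if $j$ is even and $x_{z_j}=1-x_u$ if $j$ is odd. Then $\sigma_1=\cdots=\sigma_{2p}=0$ and $\sigma_{2p+1}=1-x_u-x_v\geq 0$. So $x$ is a labelling of defect $|E(H_0)|-3\alpha(H_0)$.
\end{proof}

\subsection{Hanging drawings}\label{sub:hang}

We work in the closed half-plane below a horizontal line, which we call the {\em ceiling}. The {\em depth} of a point is its distance from the ceiling.

\paragraph{Rods and bars.}
A {\em rod} is a vertical segment whose upper end is on the ceiling. A {\em hanging drawing} of a graph $H$ consists of pairwise disjoint rods and of a drawing of $H$ with the following properties.
\begin{itemize}
\item[(i)] Each vertex $v$ is a segment of a rod, called its {\em bar}. The bar extends from depth $a_v$ to depth $b_v\geq a_v$, so it may be a single point. The bars are pairwise disjoint.
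\item[(ii)] Each edge is a horizontal segment joining the bars of its ends, and these bars lie on different rods. The interior of an edge meets no rod and no other edge.
\item[(iii)] The numbers $a_v,b_v$ and the depths of the edges are positive multiples of $20$.
\item[(iv)] Each rod $\rho$ contains a bar. It ends at depth $h_\rho=b_v+5$, where $v$ is its lowest bar.
\end{itemize}

\begin{lemma}\label{hang}
Given a cubic planar graph $H_0$, one can construct in polynomial time an even subdivision $H$ of $H_0$ and a hanging drawing of $H$ in which all depths are $O(|E(H_0)|)$.
\end{lemma}

\begin{proof}
Take the drawing of Proposition~\ref{vis}, with distinct abscissae for the vertices and distinct ordinates for the edges. Shorten the segment of each vertex so that it extends from its highest to its lowest incident edge. Rescale the ordinates monotonically so that the edges have depths $20,40,\ldots,20|E(H_0)|$. Extend the segment of each vertex upwards to the ceiling, obtaining a rod.

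Now examine the edges from the lowest to the highest. If the interior of the current edge $e$ meets an odd number of rods, add a rod, with a new abscissa, from the ceiling to an interior point of $e$. The new rod meets no edge below $e$, so the edges examined earlier are not affected. In the end, the interior of every edge meets an even number of rods, and there are at most $|V(H_0)|+|E(H_0)|$ rods.

Insert a new vertex, whose bar is a point, wherever a rod meets the interior of an edge. This gives an even subdivision $H$, drawn so that (i)--(iii) hold. Finally, extend each rod downwards by $5$ to obtain (iv). By (iii), this creates no new intersections.
\end{proof}

\subsection{The construction}\label{sub:cons}

Fix a graph $H$ and a hanging drawing as in Lemma~\ref{hang}, and let $k=|V(H)|$. We build a plane graph $G$ with one pair of terminals for each vertex of $H$. The rods and the drawing of $H$ only serve as a guide; they are not part of $G$.

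\paragraph{Curves and rungs.}
Let $\rho(v)$ be the rod containing the bar $v$. Number the bars of each rod $1,2,\ldots$ from the lowest to the highest, and call the number of $v$ its {\em rank} $r(v)$. Fix a positive $\eta$ smaller than a third of the distance between any two rods.

For each $v\in V(H)$ we draw a U-shaped curve $U_v$. Its two {\em sides} are vertical segments at distance $\eta/r(v)$ to the left and to the right of $\rho(v)$, extending from the ceiling to depth $b_v+4$. Their upper ends are the terminals $s_v$ and $t_v$, which form a pair. Their lower ends are joined by a horizontal edge, the {\em lower rung} of $v$. We also join the two sides by a horizontal edge at depth $a_v-4$, the {\em upper rung} of $v$.

The curves of a rod are nested, and the one of rank $1$ is outermost. If $v'$ is above $v$ on the same rod, then $b_{v'}+4<a_v-4$. So $U_{v'}$ lies entirely above the upper rung of $v$, and nothing drawn so far crosses.

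\paragraph{Gates.}
Let $uv$ be an edge of $H$, at depth $h$. Going from $u$ to $v$, this edge crosses one side of each of the curves of $\rho(u)$ of ranks $r(u),\ldots,1$, and then one side of each of the curves of $\rho(v)$ of ranks $1,\ldots,r(v)$. It crosses nothing else. Indeed, any rod between $\rho(u)$ and $\rho(v)$ ends at depth at most $h-15$, and so do its curves.

From each of these $r(u)+r(v)$ sides remove the part strictly between the depths $h-2$ and $h+2$. This leaves an upper and a lower loose end on each of them. Between every two consecutive ones among these sides, draw a vertical edge from depth $h-1$ to depth $h+1$, and call it a {\em gate} of $uv$. Join the upper end of the gate by straight edges to the upper loose ends of the two neighbouring sides. Join its lower end in the same way to their lower loose ends.

We do this for every edge of $H$, and let $G$ be the resulting plane graph. Its vertices are the terminals, the loose ends, and the ends of the r, and of the gates. Since the bounded part of the half-plane that we use fits in a disc, $G$ is an instance of our problem. The following facts are immediate from the construction.

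\begin{observation}\label{obs}
The graph $G$ has maximum degree three and its pairs form a row of rainbows. Moreover:
\begin{itemize}
\item[(a)] The only edges of $G$ that meet a rod are the rungs of its bars. No bar meets $G$.
\item[(b)] An edge $uv$ of $H$ meets $G$ only in its $r(u)+r(v)-1$ gates.
\item[(c)] The ends of every edge of $G$ that is not a rung have distinct integer depths.
\end{itemize}
\end{observation}

\paragraph{Lengths.}
For $v\in V(H)$, let $\omega(v)$ be the total weight of the edges of $H$ incident with $v$. Let $\Omega=\sum_v\omega(v)$ and $M=k\Omega$. An edge of $G$ that is not a rung has length $M$ times the difference between the depths of its ends. A rung that crosses the rod $\rho$ at depth $h$ has length
\begin{equation}\label{rung}
2M(h_\rho-h)-\sum\{\omega(v)\mid v \text{ is a bar of $\rho$ above this rung}\}.
\end{equation}
As $h_\rho-h\geq 1$, every rung has length at least $2M-\Omega>0$. So all lengths are positive integers, bounded by a polynomial in the size of $H_0$. The first term of~\eqref{rung} compensates exactly for the distance that a path saves by turning at depth $h$ instead of $h_\rho$. The second term rewards it for each bar that it passes around.

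We finally define
\[
\Lambda=\sum_{v\in V(H)}2Mh_{\rho(v)}
\qquad\text{and}\qquad
\Lambda_0=\Lambda-\sum_{uv\in E(H)}\omega(uv)\big(r(u)+r(v)-1\big).
\]
If $x$ is a labelling of $H$ and $\delta_v=r(v)-1+x_v$ for all $v$, then
\begin{equation}\label{ident}
\Lambda-\sum_{v\in V(H)}\omega(v)\,\delta_v
=\Lambda-\sum_{uv\in E(H)}\omega(uv)\,(\delta_u+\delta_v)
=\Lambda_0+\df(x).
\end{equation}

\subsection{Shortest solutions and labellings}\label{sub:opt}

We now translate labellings into solutions, and short solutions back into labellings.

\begin{lemma}\label{complete}
For every labelling $x$ of $H$ with values in $\{0,1\}$, there is a solution of length $\Lambda_0+\df(x)$. This length is at most $\Lambda$.
\end{lemma}

\begin{proof}
The path $P_v$ descends along the left side of $U_v$, crosses a rung of $v$, and ascends along the right side. It uses the lower rung if $x_v=1$, and the upper rung if $x_v=0$. It remains to say how the paths pass the gates.

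Consider an edge $uv$ of $H$ and the $r(u)+r(v)$ sides that it crosses, in their order from $u$ to $v$. The first side belongs to $U_u$, and $P_u$ reaches the depth of $uv$ only if $x_u=1$. The same holds for the last side and $x_v$. As $x_u+x_v\leq 1$, we may assume by symmetry that $x_u=0$. Every side except the first has a neighbouring gate in the direction of $u$, and these gates are distinct. Each path that has to pass takes this gate and returns to its own side. The resulting paths are pairwise disjoint.

Suppose that $P_v$ uses a rung at depth $h$. Its other edges have total length $2Mh$. By~\eqref{rung}, its length is $2Mh_{\rho(v)}$ minus the total weight of the bars of $\rho(v)$ above that rung. A bar $v$ is above the rungs used by the $r(v)-1$ paths of smaller rank on its rod, and it is above the rung used by $P_v$ exactly when $x_v=1$. So the total length is $\Lambda-\sum_v\omega(v)(r(v)-1+x_v)\leq\Lambda$. Now apply~\eqref{ident}.
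\end{proof}

An arbitrary solution need not follow the curves $U_v$, since its paths can move sideways through the gates. The next lemma shows that it gains nothing by doing so.

\begin{lemma}\label{sound}
For every solution $L$ with $\len(L)\leq\Lambda$, there is a labelling $x$ of $H$ such that $\len(L)\geq\Lambda_0+\df(x)$.
\end{lemma}

\begin{proof}
Let $P\in L$ join $s_v$ and $t_v$, and let $\rho=\rho(v)$. We call $\rho$ the rod of $P$. The ends of $P$ are on opposite sides of the vertical line through $\rho$. Hence $P$ either uses a rung of $\rho$, or reaches a depth greater than $h_\rho$. In the first case choose one such rung, and call it the {\em main rung} of $P$. In the second case $P$ has no main rung. All other rungs of $P$ are called {\em extra}.

Let $\gamma(P)$ be the total weight of the bars of $\rho$ above the main rung of $P$, or of all bars of $\rho$ if there is no main rung. If the main rung has depth $h$, then the edges of $P$ that are not rungs have total length at least $2Mh$. If there is no main rung, they have total length at least $2Mh_\rho$. In both cases~\eqref{rung} gives
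\begin{equation}\label{lower}
\len(P)\ \geq\ 2Mh_\rho-\gamma(P)+(2M-\Omega)\cdot(\text{number of extra rungs of }P).
\end{equation}
We have $\gamma(P)\leq\Omega$. If some path of $L$ had an extra rung, then summing~\eqref{lower} over $L$ would give
\[
\len(L)\geq\Lambda-k\Omega+2M-\Omega=\Lambda+(k-1)\Omega>\Lambda .
\]
So there are no extra rungs. By Observation~\ref{obs}(a), every path of $L$ crosses its own rod at most once and meets no other rod.

A path $P\in L$ cuts off a bounded region from the half-plane. We say that $P$ {\em encloses} the bars in this region. The upper end of the rod of $P$ lies between the ends of $P$, while the upper ends of the other rods do not. Therefore $P$ encloses no bar of another rod. On its own rod it encloses exactly the bars counted in $\gamma(P)$. Let $\delta_v$ be the number of paths of $L$ that enclose the bar $v$. Summing~\eqref{lower}, we obtain
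\begin{equation}\label{total}
\len(L)\geq\Lambda-\sum_{v\in V(H)}\omega(v)\,\delta_v .
\end{equation}

Let $uv$ be an edge of $H$. The bars $u$ and $v$ are on different rods, so no path encloses both. A path that encloses one of them must therefore meet the segment $uv$. By Observation~\ref{obs}(b), it uses a gate of $uv$. Different paths use different gates, so
\[
\delta_u+\delta_v\leq r(u)+r(v)-1 .
\]
This says that $x_v=\delta_v-r(v)+1$ defines a labelling of $H$. The lemma follows from~\eqref{total} and~\eqref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
The problem is clearly in {\sf NP}. Given a cubic planar graph $H_0$, construct $H$ by Lemma~\ref{hang}, and $G$ as in Subsection~\ref{sub:cons}. By Lemma~\ref{complete}, $G$ has a solution of length at most $\Lambda$. So Lemma~\ref{sound} applies to a shortest solution. By Lemmata~\ref{ip}, \ref{complete}, and~\ref{sound}, its length is exactly
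\[
\Lambda_0+|E(H_0)|-3\alpha(H_0).
\]
The lengths are polynomially bounded, so we can replace each edge by a path of unit edges. This changes neither the maximum degree nor the pattern. The theorem follows from Proposition~\ref{mis}.
\end{proof}

In a graph of maximum degree three whose terminals have degree one, edge-disjoint paths between the terminals are vertex-disjoint. So Theorem~\ref{hard} also holds for edge-disjoint paths.

\subsection{One path of prescribed homotopy}

Consider a graph drawn in a planar surface with holes, and a path $P$ in this graph. A shortest {\sl walk} homotopic to $P$ can be found in polynomial time~\cite{CE}. By~\cite{Schrijver}, so can some {\sl path} of a given homotopy class, if there is one. These two results cannot be combined.

\begin{corollary}\label{homotopy}
Given an unweighted graph drawn in a planar surface with holes, and a path $P$ with both ends on the boundary, it is {\sf NP}-hard to find a shortest path homotopic to $P$ with the same ends.
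\end{corollary}

\begin{proof}
Take an instance from the proof of Theorem~\ref{hard}, together with the solution that Lemma~\ref{complete} gives for $x=0$. As long as there are at least two paths, some two of their ends are consecutive, among the remaining ends, and belong to different paths. Join these two ends by a new edge, drawn along a band that is attached to the outside of the disc. The bands do not cross, so after $k-1$ steps we have a planar surface and a single path $P$.

Two walks with the ends of $P$ are homotopic if and only if their sequences of band traversals agree after cancelling consecutive opposite traversals of the same band. A path traverses each band at most once, so nothing cancels. Thus the paths homotopic to $P$ are those that traverse the bands in the same order and directions as $P$. They are exactly the solutions of the original instance together with the $k-1$ new edges.
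\end{proof}

\section{An algorithm for patterns with few ears}\label{sec:algo}

In this section we prove Theorems~\ref{algo} and~\ref{dich}. We first show that one Pfaffian combines the generating functions of all patterns. We then specialize its variables so that only $k^{O(\ell)}$ patterns remain, and we separate these by a triangular elimination.

Let $\pi^*$ be the input pattern. We may assume that it is non-crossing and that $k\geq 2$. Number the terminals $1,\ldots,2k$ along the boundary so that $\{2k,1\}$ is an ear of $\pi^*$. Let $Z$ be the set of terminals and $N=V(G)\setminus Z$.

\paragraph{Generating functions.}
Let $A$ be the symmetric matrix, indexed by $V(G)$, with $A_{uv}=\xi^{\len(uv)}$ for each edge $uv$ and zeros elsewhere. Here $\xi$ is a variable. For $X\subseteq N$, let $D_X=\det(I-A[X,X])$. This is a polynomial in $\xi$ with constant term $1$. For a pattern $\pi$ on $Z$, define
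\[
F_\pi=\sum_{L}\xi^{\len(L)}\,D_{N\setminus V(L)},
\]
where $L$ ranges over the linkages with pattern $\pi$. Then $F_\pi=0$ if there is no such linkage. Otherwise the lowest term of $F_\pi$ is $c\,\xi^{b}$, where $b$ is the minimum length of such a linkage and $c$ is the number of those that attain it. So our aim is to compute $F_{\pi^*}$. We use the symmetric matrix
\[
R=A[Z,Z]+A[Z,N]\,(I-A[N,N])^{-1}A[N,Z].
\]

\begin{lemma}\label{pf}
For variables $z_1,\ldots,z_{2k}$,
\[
D_N\cdot\Pf\big[(z_u-z_v)R_{uv}\big]_{u,v\in Z}
=\sum_{\pi\ \text{non-crossing}}F_\pi\prod_{\{u,v\}\in\pi,\ u<v}(z_u-z_v).
\]
\end{lemma}

\begin{proof}
Let $S\subseteq Z$ have $k$ elements and let $S'=Z\setminus S$. Say that a pattern $\pi$ {\em fits} $S$ if each of its pairs has one element in $S$. It then defines a bijection from $S$ to $S'$. Let $\sgn_S(\pi)$ be the sign of this bijection, with both sets in increasing order.

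Consider the matrix
\[
\begin{pmatrix} A[S,S'] & A[S,N]\\ -A[N,S'] & I-A[N,N]\end{pmatrix}.
\]
By Schur's formula, its determinant is $D_N\cdot\det R[S,S']$. Let us also expand it over all bijections from $S\cup N$ to $S'\cup N$. A bijection with a non-zero term consists of a linkage $L$ from $S$ to $S'$ and a permutation of $N\setminus V(L)$. A path of $L$ with $j$ inner vertices contributes a factor $(-1)^j$ through its entries, and another factor $(-1)^j$ through the sign of the bijection. The permutations of $N\setminus V(L)$ sum to $D_{N\setminus V(L)}$. Hence
\begin{equation}\label{fomin}
D_N\cdot\det R[S,S']=\sum_{\pi\text{ fits }S}\sgn_S(\pi)\,F_\pi .
\end{equation}

Let $\sgn(\pi)$ be the sign of $\pi$ in the expansion of a Pfaffian, and let
\[
p_\pi=\sgn(\pi)\prod_{\{u,v\}\in\pi,\ u<v}(z_u-z_v).
\]
Every monomial of $p_\pi$ has the form $z^S=\prod_{u\in S}z_u$, where $\pi$ fits $S$. Its coefficient is the sign of the permutation of $Z$ that lists the elements of $S$ in increasing order, each followed by its partner. This sign equals $\varepsilon_S\sgn_S(\pi)$, where $\varepsilon_S=\pm1$ depends only on $S$.

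The Pfaffian in the statement is $\sum_\pi p_\pi\prod_{\{u,v\}\in\pi}R_{uv}$. So its coefficient of $z^S$ is $\varepsilon_S\det R[S,S']$. The coefficient of $z^S$ in $\sum_\pi p_\pi F_\pi$ is $\varepsilon_S$ times the right side of~\eqref{fomin}. By~\eqref{fomin}, the left side of the statement therefore equals $\sum_\pi p_\pi F_\pi$. Finally, $F_\pi=0$ if $\pi$ has crossing pairs, and $\sgn(\pi)=1$ otherwise.
\end{proof}

\paragraph{Blocks and admissible patterns.}
Cut the sequence $1,\ldots,2k$ between the two terminals of each ear of $\pi^*$ other than $\{2k,1\}$. This gives $\ell$ intervals, which we call {\em blocks} and number from left to right. Let $\beta(u)$ be the number of the block containing $u$.

A pattern is {\em admissible} if it is non-crossing and none of its pairs lies inside a block. The pattern $\pi^*$ is admissible. Indeed, a shortest pair of $\pi^*$ inside a block would consist of consecutive terminals, and we have cut between all such terminals. For an admissible pattern $\pi$, let
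\[
q_\pi=\prod_{\{u,v\}\in\pi,\ u<v}\big(y_{\beta(u)}-y_{\beta(v)}\big)\ \in\ \mathbb{Z}[y_1,\ldots,y_\ell].
\]
We order monomials lexicographically, with $y_1>\cdots>y_\ell$.

\begin{lemma}\label{tri}
The polynomials $q_\pi$ of the admissible patterns have leading coefficient $1$ and pairwise distinct leading monomials. Moreover, $\pi$ can be recovered in polynomial time from the leading monomial of $q_\pi$.
\end{lemma}

\begin{proof}
Call the smaller element of a pair its {\em opener}, and the larger one its {\em closer}. The leading term of $q_\pi$ is $\prod_i y_i^{o_i}$, where $o_i$ is the number of openers in block $i$. In a non-crossing pattern, an opener that is immediately followed by a closer is paired with it. As $\pi$ is admissible, this does not happen inside a block. So the openers of block $i$ are its last $o_i$ terminals. The set of openers determines a non-crossing pattern, as in the matching of parentheses.
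\end{proof}

\begin{proof}[Proof of Theorem~\ref{algo}]
Substitute $z_u=y_{\beta(u)}$ in Lemma~\ref{pf}. The terms of the patterns that are not admissible vanish, and we obtain
\[
Q:=D_N\cdot\Pf\big[(y_{\beta(u)}-y_{\beta(v)})R_{uv}\big]_{u,v\in Z}=\sum_{\pi\text{ admissible}}F_\pi\,q_\pi .
\]
The right side shows that $Q$ is a polynomial with integer coefficients, of degree at most $2W$ in $\xi$ and at most $k$ in each $y_i$. The polynomial $D_N$ is non-zero and has degree at most $2W$. So we can choose $2W+1$ values for $\xi$ in $\{0,\ldots,4W\}$ at which $D_N$ does not vanish. For each of them, and each $y\in\{0,\ldots,k\}^\ell$, we evaluate $Q$ by Gaussian elimination over the rationals. We then obtain $Q$ by interpolation. All this takes $k^{O(\ell)}\cdot(nW)^{O(1)}$ steps.

Now regard $Q$ as a polynomial in $y$ with coefficients in $\mathbb{Z}[\xi]$. By Lemma~\ref{tri}, its leading monomial, if $Q\neq0$, identifies an admissible pattern $\pi$, and its leading coefficient is $F_\pi$. We record $F_\pi$, subtract $F_\pi q_\pi$ from $Q$, and repeat. There are at most $(k+1)^\ell$ monomials, so after that many rounds we know every non-zero $F_\pi$ with $\pi$ admissible. Every intermediate polynomial is a partial sum of $\sum_\pi F_\pi q_\pi$, so its coefficients have polynomially many bits.

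If $F_{\pi^*}=0$, there is no solution. Otherwise its lowest term gives the minimum length and the number of shortest solutions. To find one of them, examine the edges one at a time, and delete an edge whenever the minimum length does not increase. The remaining edges form a shortest solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
If the number of ears is bounded, apply Theorem~\ref{algo}. Otherwise, for every $m$, some pattern in ${\cal K}$ has at least $m$ ears. Deleting all pairs except $m$ ears leaves a row of $m$ rainbows with one pair each. By doubling pairs we obtain every row of $m$ rainbows. So ${\cal K}$ contains all rows of rainbows, and Theorem~\ref{hard} applies.
\end{proof}

\end{document}
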